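\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\U{{\mathcal U}}
\def\ep{\varepsilon}
\def\ph{\varphi}
\newcommand{\con}{{}^{\smallfrown}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{On asymptotic models and weakly null trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable Banach space without a copy of $\ell_1$, in which weakly null arrays generate only asymptotic models equivalent to the unit vector basis of $c_0$. Freeman, Odell, Sar\i\ and Zheng proved that $X^*$ is separable and that $X$ is asymptotic-$c_0$. We give a short proof of their theorem. Both conclusions come from one estimate for weakly null trees, which rests on the weak lower semicontinuity of convex functions and on Rosenthal's $\ell_1$ theorem.
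\end{abstract}
\maketitle

\section{Introduction}

An array $(x^i_j)_{i,j\in\N}$ in a Banach space $X$ is called {\em weakly null} if each row $(x^i_j)_{j=1}^\infty$ is weakly null. The {\em asymptotic models} of Halbeisen and Odell \cite{HO} describe the sequences obtained by taking one far out vector from each row. The {\em asymptotic structure} of Maurey, Milman and Tomczak-Jaegermann \cite{MMT} allows each vector to depend on the earlier ones, so it is described by trees instead of arrays. In general arrays carry less information than trees. For $1\le p<\infty$, a reflexive space can have the $\ell_p$ basis as its unique asymptotic model and contain no asymptotic-$\ell_p$ subspace \cite{AGMM} (see also \cite{AGM}).

Freeman, Odell, Sar\i\ and Zheng \cite[Theorem 4.6]{FOSZ} discovered that $c_0$ is different. If a separable space $X$ does not contain $\ell_1$ and its weakly null arrays generate only $c_0$ asymptotic models, then $X^*$ is separable and $X$ is asymptotic-$c_0$. This is a main ingredient in the coarse rigidity of reflexive asymptotic-$c_0$ spaces \cite{BLMS} (see also \cite{BL}).

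The proof in \cite{FOSZ}, which is the only one we know of, has two separate parts. The first obtains the separability of $X^*$ by building a Rademacher type sequence from the Haar systems of Stegall \cite{S}. The second turns a tree into an array whose entries are sums of nodes from one level. The difficulty there is that the extra nodes could cancel the branch one wants to see. This is prevented by attaching a functional to every branch, stabilizing these functionals, and pruning the tree repeatedly by means of a combinatorial gap lemma.

In Section 2 we give a simpler proof. We keep from \cite{FOSZ} the idea of adding up nodes from one level. However, we treat the levels from the last to the first, and we absorb the rows already constructed into a single convex function. Adding a weakly null sequence cannot decrease a convex function in the limit, so there is no cancellation to prevent. No branch functionals, pruning or gap lemma are needed. The resulting estimate for trees (Proposition \ref{trees}) does not assume that $X^*$ is separable. It therefore gives both conclusions, and Stegall's theorem is not needed either. In Section 3 we comment on the constant and on non-separable spaces.

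The other ingredients are known. The operators $T_x$ below, applied to the norm, give the types of Krivine and Maurey \cite{KM} and their convolutions. Lemma \ref{convexity} is the usual reason why asymptotic models of weakly null arrays are suppression unconditional, stated for convex functions. Lemma \ref{uniform} is a form of the uniformity observed in \cite{HO}. The construction of a tree from a non-separable dual is the standard Szlenk index argument (compare \cite{AJO} and \cite{C}). We include proofs of all three. The new steps are Lemma \ref{one sequence} and its use in Proposition \ref{trees}.

\section{Asymptotic models and weakly null trees}

Banach spaces are real and infinite dimensional. A normalized array $(x^i_j)$ {\em generates} the basic sequence $(e_i)$ as an {\em asymptotic model} if there are $\ep_n\downarrow 0$ with
$$\left|\Big\|\sum_{i=1}^n a_ix^i_{j_i}\Big\|-\Big\|\sum_{i=1}^n a_ie_i\Big\|\right|\le\ep_n$$
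whenever $n\le j_1<\dots<j_n$ and $\max_i|a_i|\le1$.

A normalized basic sequence $(e_i)_1^n$ is an {\em asymptotic space} of $X$ if for every $\ep>0$
\begin{equation}\label{game}
\forall Z_1\ \exists x_1\in S_{Z_1}\ \cdots\ \forall Z_n\ \exists x_n\in S_{Z_n}:\quad (x_i)_1^n\text{ is $(1+\ep)$-equivalent to }(e_i)_1^n.
\end{equation}
Here the $Z_i$ range over the closed finite codimensional subspaces of $X$. If $X$ is a subspace of a space with a basis $(y_i)$, the asymptotic spaces {\em with respect to $(y_i)$} are defined by letting the $Z_i$ range only over the subspaces $X\cap[y_i]_{i>j}$, $j\in\N$. In either setting, $X$ is {\em asymptotic-$c_0$} if its asymptotic spaces $(e_i)_1^n$, $n\in\N$, are uniformly equivalent to the unit vector bases of $\ell_\infty^n$.

\begin{thm}[Freeman--Odell--Sar\i--Zheng]\label{main}
Let $X$ be a separable Banach space into which $\ell_1$ does not embed. Assume that each asymptotic model generated by a normalized weakly null array in $X$ is equivalent to the unit vector basis of $c_0$. Then
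\begin{enumerate}
\item[i)] $X^*$ is separable, and hence $X$ embeds into a space with a shrinking basis $(y_i)$;
\item[ii)] $X$ is asymptotic-$c_0$, both with respect to its finite codimensional subspaces and with respect to $(y_i)$.
\end{enumerate}
\end{thm}

We quote three results. By Ramsey's theorem, every normalized weakly null array generates an asymptotic model after one passes to a suitable subsequence of its columns \cite{HO}. By Rosenthal's theorem, every bounded sequence in a space not containing $\ell_1$ has a weak Cauchy subsequence \cite{R}. By Zippin's theorem, every space with separable dual embeds into a space with a shrinking basis \cite{Z}; this serves only to supply the basis $(y_i)$ in the statement.

For the rest of the section $X$ satisfies the hypotheses of Theorem \ref{main}. Fix a free ultrafilter $\U$ on $\N$ and write $\Lim$ for the iterated limit $\lim_{j_1,\U}\cdots\lim_{j_n,\U}$. If finitely many quantities satisfy strict inequalities after applying $\Lim$, then they satisfy them simultaneously at some $(j_1,\dots,j_n)$: choose $j_1$, then $j_2$, and so on.

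For a weakly null sequence $x=(x_j)$ and a convex Lipschitz function $\ph:X\to\R$ put
$$(T_x\ph)(z)=\lim_{j,\U}\ph(z+x_j),\qquad z\in X.$$
Then $T_x\ph$ is again convex and Lipschitz, and $T_x$ preserves the pointwise order. For weakly null sequences $x^1,\dots,x^n$ we have
\begin{equation}\label{iterate}
\Lim\ph\Big(\sum_{i=1}^n x^i_{j_i}\Big)=(T_{x^1}\cdots T_{x^n}\ph)(0).
\end{equation}

\begin{lem}\label{convexity}
If $\ph$ is convex and Lipschitz, $x^1,\dots,x^n$ are weakly null and $m\le n$, then
$$\Lim\ph\Big(\sum_{i=1}^n x^i_{j_i}\Big)\ge\lim_{j,\U}\ph(x^m_j)\ge\ph(0).$$
\end{lem}

\begin{proof}
A continuous convex function $\psi$ is weakly lower semicontinuous, so $T_x\psi\ge\psi$ for every weakly null $x$. Hence $T_{x^1}\cdots T_{x^n}\ph\ge T_{x^m}\cdots T_{x^n}\ph\ge T_{x^m}\ph\ge\ph$. Evaluate at $0$.
\end{proof}

The assumption on asymptotic models enters only through the next lemma.

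\begin{lem}\label{uniform}
There is $K<\infty$ such that $\Lim\|\sum_{i=1}^n x^i_{j_i}\|<K$ for all $n$ and all weakly null sequences $x^1,\dots,x^n$ in $B_X$.
\end{lem}

\begin{proof}
Suppose not. Given $r\in\N$, take such sequences with $\Lim\|\sum_i x^i_{j_i}\|>r$, and let $t_i=\lim_{j,\U}\|x^i_j\|$. Rows with $t_i=0$ do not affect the limit, and we delete them. Then $A=\{j:\|x^i_j\|>t_i/2\text{ for all }i\}$ belongs to $\U$. The vectors $u^i_j=x^i_j/\|x^i_j\|$, $j\in A$, form normalized weakly null rows, and $\Lim\|\sum_i t_iu^i_{j_i}\|>r$.

Call a tuple $(j_1,\dots,j_k)$ from $A$, $0\le k\le n$, {\em good} if the iterated limit of this norm over the remaining indices exceeds $r$. The empty tuple is good, and a good tuple with $k<n$ remains good when we append $j$, for $\U$-almost all $j$. So we can choose $m_1<m_2<\cdots$ in $A$, one at a time, so that all increasing tuples of at most $n$ of them are good. Keeping only these columns, we have
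$$\Big\|\sum_{i=1}^n t_iu^i_{j_i}\Big\|>r\quad\text{whenever }j_1<\dots<j_n.$$

Stack the finite arrays obtained for $r=1,2,\dots$ into one infinite array, and pass to a subsequence of the columns which generates an asymptotic model $(e_i)$. For every $r$, some finite combination of the $e_i$ with coefficients in $[0,1]$ has norm at least $r$. Thus $(e_i)$ is not equivalent to the unit vector basis of $c_0$, a contradiction.
\end{proof}

Fix such a $K$. We show that one weakly null sequence can do the work of countably many.

\begin{lem}\label{one sequence}
Let $c\in\R$. For each $m\in\N$ let $\ph_m$ be a convex Lipschitz function and $x^m$ a weakly null sequence in $B_X$ with $\lim_{j,\U}\ph_m(x^m_j)\ge c$. Then there is a weakly null sequence $(w_j)$ in $2KB_X$ with $\lim_{j,\U}\ph_m(w_j)\ge c$ for all $m$.
\end{lem}

\begin{proof}
We choose $v_1,v_2,\dots$ inductively so that
\begin{equation}\label{choice}
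\|v_k\|<K,\qquad \ph_m(v_k)>c-\tfrac1k\ \ (m\le k),\qquad \ph_m(v_l-v_k)>c-\tfrac1l\ \ (m\le l<k).
\end{equation}
Given $v_1,\dots,v_{k-1}$, consider $v=x^1_{j_1}+\dots+x^k_{j_k}$. By Lemma \ref{uniform}, $\Lim\|v\|<K$. By Lemma \ref{convexity}, $\Lim\ph_m(v)\ge c$ for $m\le k$. The same lemma, applied to $z\mapsto\ph_m(v_l-z)$, gives $\Lim\ph_m(v_l-v)\ge\ph_m(v_l)>c-1/l$ for $m\le l<k$. Hence $v_k=v$ satisfies \eqref{choice} for some $j_1,\dots,j_k$.

By Rosenthal's theorem there is a weak Cauchy subsequence $(v_{k_j})$. Then $w_j=v_{k_j}-v_{k_{j+1}}$ is weakly null, $\|w_j\|<2K$, and $\ph_m(w_j)>c-1/k_j$ whenever $k_j\ge m$.
\end{proof}

A {\em weakly null tree of height $n$} is a family $(x_\alpha)$, indexed by $\alpha\in\N\cup\N^2\cup\dots\cup\N^n$, such that $(x_{\beta\con j})_{j=1}^\infty$ is weakly null for each $\beta\in\N^k$, $0\le k<n$. Here $\beta\con j$ is $\beta$ with $j$ appended and $\N^0=\{\emptyset\}$. The sums along the branches are defined by $s_\emptyset=0$ and $s_{\beta\con j}=s_\beta+x_{\beta\con j}$.

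\begin{prop}\label{trees}
Every weakly null tree of height $n$ in $B_X$ satisfies $\inf_{\alpha\in\N^n}\|s_\alpha\|\le2K^2$.
\end{prop}

\begin{proof}
Let $c$ be the infimum. Starting from $\psi_n=\|\cdot\|$, we construct convex Lipschitz functions $\psi_n,\psi_{n-1},\dots,\psi_0$ such that
$$\psi_k(s_\alpha)\ge c\quad\text{for all }\alpha\in\N^k.$$
Suppose that $k\ge1$ and $\psi_k$ is given. Apply Lemma \ref{one sequence} to the countably many functions $z\mapsto\psi_k(s_\beta+z)$ and sequences $(x_{\beta\con j})_j$, where $\beta\in\N^{k-1}$. We get a weakly null sequence $w^k$ in $2KB_X$ with $(T_{w^k}\psi_k)(s_\beta)\ge c$ for all these $\beta$. Put $\psi_{k-1}=T_{w^k}\psi_k$.

Finally, by \eqref{iterate} and Lemma \ref{uniform},
\[
c\le\psi_0(0)=\Lim\Big\|\sum_{k=1}^n w^k_{j_k}\Big\|\le 2K\cdot K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i) Suppose that $X^*$ is not separable. Then for some $\delta>0$ there is an uncountable subset of $B_{X^*}$ whose points are at mutual distances greater than $\delta$. Since $(B_{X^*},w^*)$ is second countable, all but countably many points of this set are $w^*$-condensation points of it. They form a non-empty set $\Delta$ without $w^*$-isolated points. Put $p(z)=\sup_{f\in\Delta}f(z)$.

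We claim that for each $z\in X$ there is a weakly null sequence $(x_j)$ in $B_X$ with
$$p(z+x_j)>p(z)+\delta/4\quad\text{for all }j.$$
Choose $f\in\Delta$ with $f(z)>p(z)-\delta/4$, a sequence $(f_j)$ in $\Delta\setminus\{f\}$ converging $w^*$ to $f$, and $u_j\in B_X$ with $(f_j-f)(u_j)>\delta$. Passing to a subsequence, we may assume that $(u_j)$ is weak Cauchy and that $(f_{j+1}-f)(u_j)\to0$. Then $x_j=(u_{j+1}-u_j)/2$ is weakly null, and
$$f_{j+1}(z+x_j)=f_{j+1}(z)+f(x_j)+\tfrac12(f_{j+1}-f)(u_{j+1})-\tfrac12(f_{j+1}-f)(u_j).$$
The lower limit of the right side is at least $f(z)+\delta/2>p(z)+\delta/4$. The claim follows after we drop finitely many terms.

Using the claim with $z=s_\beta$ to define $(x_{\beta\con j})_j$, we obtain for every $n$ a weakly null tree in $B_X$ with $\|s_\alpha\|\ge p(s_\alpha)>n\delta/4$ for all $\alpha\in\N^n$. For large $n$ this contradicts Proposition \ref{trees}. So $X^*$ is separable, and Zippin's theorem provides $(y_i)$.

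ii) The subspaces $X_j=X\cap[y_i]_{i>j}$ have finite codimension in $X$. As $(y_i)$ is shrinking, every bounded sequence with $x_j\in X_j$ is weakly null. Let $(e_i)_1^n$ be an asymptotic space in either sense, and let $\ep>0$. Let $x_{(j_1,\dots,j_k)}\in S_{X_{j_k}}$ be the vector supplied by \eqref{game} after the choices $X_{j_1},\dots,X_{j_k}$. This is a normalized weakly null tree, and all its branches are $(1+\ep)$-equivalent to $(e_i)_1^n$.

Let $\max_i|a_i|=1$ and multiply the $k$th level of the tree by $a_k$, for each $k$. Proposition \ref{trees}, applied to the new tree, gives $\|\sum_{i=1}^n a_ie_i\|\le2K^2(1+\ep)$. In this tree we also have $\|s_\beta\|\le\lim_{j,\U}\|s_{\beta\con j}\|$, and so
$$\Big\|\sum_{i=1}^k a_ie_i\Big\|\le(1+\ep)^2\Big\|\sum_{i=1}^{k+1}a_ie_i\Big\|\quad\text{for }k<n.$$
Since $\ep$ is arbitrary, $(e_i)_1^n$ is a normalized monotone basis, and for all scalars
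\[
\tfrac12\max_i|a_i|\le\Big\|\sum_{i=1}^n a_ie_i\Big\|\le2K^2\max_i|a_i|.\qedhere
\]
\end{proof}

\section{Remarks on the constant and on separability}

\begin{remark}
Suppose that the asymptotic models in Theorem \ref{main} satisfy $\|\sum a_ie_i\|\le K_0\max_i|a_i|$. Then the proof of Lemma \ref{uniform} shows that any $K>K_0$ will do. Once $X^*$ is known to have a dense sequence $(g_i)$, we can add to \eqref{choice} the conditions $|g_i(v_k)|<1/k$ for $i\le k$, because $\Lim|g_i(v)|=0$. Then $(v_k)$ is itself weakly null and can serve as $(w_k)$. The upper estimate for asymptotic spaces improves to $K_0^2$, which is also the bound that the construction in \cite{FOSZ} leads to.
\end{remark}

\begin{remark}
Separability of $X$ is implicit in \cite[Theorem 4.6]{FOSZ}. Part i) requires it, as $c_0(\Gamma)$ with $\Gamma$ uncountable shows. Without it, the other hypotheses still imply that $X$ is asymptotic-$c_0$ with respect to its finite codimensional subspaces. The argument follows the one given for reflexive spaces in \cite[Section 3]{BLMS}.

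Proposition \ref{trees} does not use separability, and by i) every separable subspace of $X$ has a separable dual. By Kaplansky's theorem (see \cite{FHHMZ}), a point in the weak closure of a set $A\subseteq X$ lies in the weak closure of a countable subset of $A$. Hence every bounded set with $0$ in its weak closure contains a weakly null sequence. At each stage of \eqref{game}, the vectors supplied for all possible choices of the next subspace form such a set. Selecting a weakly null sequence from it at every node, we get a normalized weakly null tree whose branches are $(1+\ep)$-equivalent to $(e_i)_1^n$. The last paragraph of the proof of Theorem \ref{main} now applies unchanged.
\end{remark}

\end{document}
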